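\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{starthm}{Theorem~\ref*{thm:main}*}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Linear Growth of Multiparticle DLA above the Density of DLA}
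\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In multiparticle diffusion limited aggregation, a cluster in $\Z^d$ grows by capturing random walks from a Poisson cloud of density $\rho$. For $d=1$ the growth is linear exactly when $\rho>1$. For $d\ge2$, Eldan conjectured that it is linear for every $\rho>0$. Let $\rho_*$ be the largest density that classical DLA can reach in a large cube under arbitrary boundary conditions. We prove that for every $\rho>\rho_*$ the cluster almost surely spreads at positive speed in all directions, and leaves no free particle in a linearly growing ball. We show that $\rho_*<1$, and that $\rho_*=0$ as soon as classical DLA leaves macroscopic gaps with non-vanishing probability. This reduces Eldan's conjecture to a property of classical DLA, which remains open. In the plane we also lower the density known to give linear growth of the diameter from $5/6$ to $3/5$. The proof combines a maximum principle for the time-integrated particle density with a recursion over speeds.
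\end{abstract}

\maketitle

\section{Introduction}

A flat front $h(t)$ that feeds on a diffusing medium is described by the supercooled Stefan problem
\begin{equation}\label{eq:stefan}
\partial_t u=\partial_\xi^2u\quad(\xi>h(t)),\qquad u(t,h(t))=0,\qquad \mu\,h'(t)=\rho\,\partial_\xi u(t,h(t)),
\end{equation}
started from $u\equiv1$. Here $\rho u$ is the density of the medium, and $\mu$ is the mass that the front must absorb to advance by a unit length. If $\rho<\mu$ the front moves like $\sqrt t$. If $\rho\ge\mu$ the solution blows up at once. For particle fronts in one dimension a site stores one particle, so that $\mu=1$, and Dembo and Tsai \cite{DT} analyzed such a front at the critical density $\rho=1$. In higher dimensions an aggregate is porous, and it is not clear what should take the place of $\mu$. This is the question we address.

We work with \textbf{Multiparticle Diffusion Limited Aggregation} (MDLA). At time $0$ the aggregate is $\Omega(0)=\{0\}\subset\Z^d$, and the other sites carry independent Poisson$(\rho)$ numbers of free particles. Each free particle attempts to jump across each incident edge at rate $1$. A jump that would enter the aggregate is suppressed. Its site of departure joins the aggregate, and all particles at that site are frozen for good.

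For $d=1$ the picture is complete. The aggregate has size $\sqrt t$ if $\rho<1$ \cite{KS} and grows linearly if $\rho>1$ \cite{Sly}. At $\rho=1$ it has size $t^{2/3}$; the upper bound is from \cite{DT} and the scaling limit from \cite{ENS}. For $d\ge2$, \textbf{Eldan's conjecture} (see \cite{Sly,DS}) asserts that there is no transition: the diameter grows linearly for every $\rho>0$. Sly \cite{Sly} proved this for $\rho>1$ by comparing the rightmost point with the one-dimensional model, and explained how to lower the threshold to $\frac{3d-1}{4d-2}$, which is $\frac56$ in the plane. That argument controls extreme points only. For a variant with exclusion, at densities close to the maximal one, Sidoravicius and Stauffer \cite{SS} showed that with positive probability the aggregate encloses a linearly growing ball. When captured particles keep moving at a positive rate, Dauvergne and Sly \cite{DS} showed, at every density, that a linearly growing ball contains no uncaptured particle. Their method uses the motion of the captured particles.

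At low density, MDLA looks locally like the classical DLA of Witten and Sander \cite{WS}, in which walkers arrive one at a time. Sly suggested that progress on Eldan's conjecture may require knowing that DLA has dimension less than $d$. Such a bound is notoriously open. Kesten's estimate \cite{Kes} goes in the opposite direction, and the recent work of Dembo and Junge \cite{DJ} shows that the boundary of DLA is proportional to its volume. Our main result turns a bound on the density of DLA into linear growth of MDLA, with no loss in the constant.

We need DLA with arbitrary boundary conditions. A cube of side $r$ is a translate $Q$ of $\{1,\ldots,r\}^d$. We write $\partial Q$ for the set of sites outside $Q$ with a neighbor in $Q$, and $y^\circ$ for the unique such neighbor of $y\in\partial Q$.

\begin{definition}\label{def:game}
\textbf{Controlled DLA} in $Q$ builds a set $B\subset Q\cup\partial Q$, starting from $B=\emptyset$, by moves of two kinds.
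\begin{enumerate}[label=(\roman*)]
\item \emph{Seeding.} A site of $\partial Q$ is added to $B$.
\item \emph{Release.} A site $y\in\partial Q$ with $y,y^\circ\notin B$ is chosen, and a simple random walk is started at $y^\circ$. If it steps to $\partial Q\setminus B$, it is discarded. If it first attempts to step into $B$, its current site is added to $B$.
\end{enumerate}
A \textbf{strategy} chooses a bounded number of moves, each in the light of the earlier outcomes. Let $m(r)$ be the supremum over strategies of $\Ex\,\#(B\cap Q)$ for the final set $B$, and set
\[
\rho_*:=\inf_{r\ge1}\ r^{-d}m(r).
\]
\end{definition}

The controller acts on the boundary only, and inside the cube the rule is that of DLA. Ordinary DLA, observed in a cube that avoids its seed, evolves by such moves. Hence $\rho_*$ bounds its mean upper density.

We say that \textbf{DLA leaves gaps} in $\Z^d$ if there is $\e>0$ for which the following holds for infinitely many $r$. Under every strategy in a cube $Q$ of side $r$, with probability at least $\e$, the final set $B$ misses some cube of side at least $\e r$ contained in $Q$.

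\begin{proposition}\label{prop:rho}
Let $d\ge2$.
\begin{enumerate}[label=(\alph*)]
\item $r^{-d}m(r)\to\rho_*$ as $r\to\infty$.
\item $\rho_*<1$.
\item If DLA leaves gaps in $\Z^d$, then $\rho_*=0$.
\end{enumerate}
\end{proposition}

Throughout, $|\cdot|$ denotes the Euclidean norm on $\R^d$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\rho>\rho_*$. There are deterministic constants $0<c<C<\infty$ such that, almost surely, for all large $t$:
\begin{enumerate}[label=(\alph*)]
\item every site $x$ with $|x|\le ct$ lies within distance $(\log t)^4$ of $\Omega(t)$;
\item the ball $\{|x|\le ct\}$ contains no free particle;
\item $\#\Omega(t)\ge ct^d$ and $\Omega(t)\subset\{|x|\le Ct\}$.
\end{enumerate}
\end{theorem}

Part (b) is the conclusion of \cite[Theorem~1.1]{DS}, here for immobile captured particles. Together with Proposition~\ref{prop:rho}, the theorem gives

\begin{corollary}\label{cor}
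Let $d\ge2$.
\begin{enumerate}[label=(\alph*)]
\item The conclusions of Theorem~\ref{thm:main} hold for all $\rho\ge1$, and for an interval of densities below $1$.
\item If DLA leaves gaps in $\Z^d$, they hold for all $\rho>0$. In particular, Eldan's conjecture is then true.
\end{enumerate}
\end{corollary}

Thus Eldan's conjecture can fail only if classical DLA can be made to fill large cubes with no macroscopic gap, with probability close to one. Simulations, which give dimension about $1.71$ in the plane, suggest otherwise.

\begin{conjecture}\label{conj}
$\rho_*=0$ in every dimension $d\ge2$.
\end{conjecture}

\begin{remark}
We do not prove Conjecture~\ref{conj}, and so we do not prove Eldan's conjecture. Conjecture~\ref{conj} implies that ordinary DLA has zero density, which is itself open. Theorem~\ref{thm:main}, Corollary~\ref{cor}(a) and Theorem~\ref{thm:plane} below are unconditional.
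\end{remark}

\begin{remark}
Since $\rho_*$ is an infimum, a single cube with $m(r)<\rho r^d$ is enough for Theorem~\ref{thm:main}. The number $m(r)$ is the value of a finite Markov decision problem, so this condition can be checked by a finite computation. The cube of side $1$ gives $\rho>1$.
\end{remark}

For the diameter alone, a direct estimate of the top row can replace the bound on $m(r)$.

\begin{theorem}\label{thm:plane}
Let $d=2$ and $\rho\ge\frac35$. There is $c>0$ such that, almost surely, $\diam\Omega(t)\ge ct$ for all large $t$.
\end{theorem}

\subsection{A PDE heuristic for Theorem~\ref{thm:main}}

Suppose that a flat part of the aggregate has been moving at a small speed $v$. The medium ahead of it is then close to the traveling wave $u=1-e^{-v(\xi-vt)}$, which delivers mass $\rho v$ per unit of area and time. Near the aggregate this medium is so thin that particles arrive one at a time, and the growth is that of DLA. The aggregate can therefore store at most $\rho_*$ particles per unit volume. In other words \eqref{eq:stefan} applies with $\mu\le\rho_*$, and the front must now move at speed at least $\rho v/\rho_*$. When $\rho>\rho_*$, every small speed is replaced by a larger one. The idea that the speed is selected by matching the density of DLA with that of the gas goes back to the physics literature \cite{US}.

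The aggregate, however, need not be flat. Particles may pass its leading part and stick far behind, and we know nothing about its structure except an upper bound on its density. We therefore look only at the point of the aggregate closest to a given target, and integrate the particle density in time. The resulting function is an odometer, as in internal aggregation \cite{LP}. It is nonnegative, it vanishes at the closest point, and its Laplacian is bounded by the density of attachments. The maximum principle then gives the speed $\rho v/\rho_*$, whatever the geometry. From \cite{Sly} we take the description of the growth rates by a backward walk, the use of an extreme point, and the idea of raising the speed by a constant factor at a time.

\section{Overview of the Proof}\label{sect:overview}

Write $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$, and let $W$ be the random walk with generator $\Delta$, started at $x$ under $\Pr_x$. For $A\subset\Z^d$, let $n_A(x)$ be the number of neighbors of $x$ in $A$. Sites outside the aggregate are called vacant. Constants $c,C\in(0,\infty)$ may change from line to line, and depend only on $d$ and $\rho$.

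Let $\F_t$ be generated by the aggregate up to time $t$ and the numbers of particles frozen at its sites. With the aggregate held fixed, define
\begin{equation}\label{eq:u}
u(t,x):=\Pr_x\big(W(s)\notin\Omega(t-s)\text{ for all }s\in[0,t]\big).
\end{equation}
We use the following standard description (see \cite[Section~2]{Sly} and \cite[Section~2]{ENS} for $d=1$).
\begin{itemize}
\item Given $\F_t$, the numbers of free particles at the various sites are independent Poisson variables with means $\rho u(t,x)$.
\item Consequently, a vacant site $x$ joins the aggregate at rate
\begin{equation}\label{eq:rate}
\rho\,n_{\Omega(t)}(x)\,u(t,x).
\end{equation}
When it does, the number of particles frozen besides the jumping one is conditionally Poisson, with mean at most $\rho$.
\end{itemize}
To see this in any dimension, give each particle the trajectory it would follow without the aggregate. Add Poisson$(\rho)$ trajectories from the origin, regarded as frozen at time $0$. These trajectories form a stationary Poisson process of paths. A particle is frozen by time $t$ exactly when its trajectory meets $\{(s,x):s\le t,\ x\in\Omega(s)\}$. Adding or removing trajectories that miss this set does not change the history up to time $t$. Given that history, such trajectories therefore form a Poisson process with the restricted intensity, and time reversal gives \eqref{eq:u}.

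Since $u\le1$, the aggregate is dominated by Richardson's model \cite{Ric}. Hence it does not explode, and it satisfies the inclusion in Theorem~\ref{thm:main}(c).

Fix a target $z\in\Z^d$ and let
\[
D(t):=\dist(z,\Omega(t)),
\]
a non-increasing process with $D(0)=|z|$. Theorem~\ref{thm:main} will follow from

\begin{starthm}
If $\rho>\rho_*$, there is $C_1\in[1,\infty)$ such that, for all $|z|\ge2$,
\begin{equation}\label{eq:main}
\Pr\big(D(C_1|z|)>(\log|z|)^4\big)\le C_1|z|^{-2d}.
\end{equation}
\end{starthm}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
The bounds \eqref{eq:main} are summable over $z$. By the Borel--Cantelli lemma, part (a) holds with $c=1/C_1$.

Let $E_n$ be the event in (a) at the integer time $n$, and let $k:=(\log n)^4$. On $E_n$, a walk started at a site with $|y|\le n/C_1$ lies in $\Omega(n)$ at time $k^2$ with probability at least $ck^{-d}$. Hence, on $E_n$, for $|x|\le n/(2C_1)$,
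\[
u(2n,x)\le\Pr_x\big(W(s)\notin\Omega(n)\text{ for all }s\le n\big)\le Ce^{-cn}+(1-ck^{-d})^{\lfloor n/k^2\rfloor}.
\]
The first term accounts for leaving the ball of radius $n/C_1$. So almost surely, for all large $n$, the ball of radius $n/(2C_1)$ has no free particle at time $2n$. The expected number of trajectories that lie outside this ball at time $2n$, and enter the ball of radius $n/(4C_1)$ by time $2n+2$, is also summable in $n$. This proves (b).

In particular, all trajectories located in the ball of radius $n/(2C_1)$ at time $2n$ belong to frozen particles. Their number is Poisson with mean of order $n^d$, so for large $n$ at least $cn^d$ particles are frozen by time $2n$. The numbers of particles at the successive sites of the aggregate are conditionally dominated by $1+\text{Poisson}(\rho)$. Hence the first $i$ sites hold at most $(2+\rho)i$ particles for all large $i$. This proves (c).
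\end{proof}

The proof of Theorem~\ref{thm:main}* has three ingredients. The first says that where the medium is thin, MDLA stores no more than controlled DLA.

\begin{proposition}\label{prop:store}
Let $Q$ be a cube of side $r$ and let $\sigma$ be a stopping time. On the event $\{\sigma<\infty,\ \Omega(\sigma)\cap Q=\emptyset\}$,
\[
\Ex\big(\#(\Omega(\infty)\cap Q)\,\big|\,\F_\sigma\big)\le m(r)+\rho r^d\sum_{x\in Q}u(\sigma,x).
\]
\end{proposition}

The second is the rigorous form of the heuristic. Given an integer $L\ge1$, define the \textbf{slope} of the boundary layer, when $D(t)\ge L$, by
\begin{equation}\label{eq:alpha}
\alpha(t):=\frac1L\inf\big\{u(t,x):|x-z|\le D(t)-L\big\}.
\end{equation}

\begin{proposition}\label{prop:cross}
Let $\rho>\rho_*$. There are constants $\theta<1$, $v_0>0$ and $\ell,L,R_0<\infty$, not depending on $z$, with the following property. Let $\sigma$ be a stopping time and $\tau:=\inf\{t:D(t)\le D(\sigma)-\ell\}$. On the event $\{\sigma<\infty,\ D(\sigma)\ge R_0\}$,
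\begin{equation}\label{eq:cross}
\Ex\Big(\int_\sigma^\tau(\alpha(t)\wedge v_0)\,dt\,\Big|\,\F_\sigma\Big)\le\theta\ell .
\end{equation}
\end{proposition}

Roughly speaking, a small slope $\alpha$ produces a speed of at least $\alpha/\theta$. The third ingredient is the converse, and it is deterministic. Define the \textbf{lag} behind speed $v$ by
\begin{equation}\label{eq:lag}
K_v(t):=\sup_{s\in[0,t]}\big\{v(t-s)-(D(s)-D(t))\big\}\ge0 .
\end{equation}

\begin{proposition}\label{prop:slope}
Fix $L$ and $\e\in(0,\frac16)$. There is $\bar v=\bar v(d,L,\e)>0$ such that, for all $v\in(0,\bar v]$ and $t\ge0$,
\[
D(t)\ge v^{-2}\ \text{ and }\ K_v(t)\le\e^2/v\qquad\Longrightarrow\qquad\alpha(t)\ge(1-4\e)v .
\]
\end{proposition}

Since $\theta<1$, the last two propositions show that a small lag behind one speed drives down the lag behind a slightly larger speed.

\subsection*{Outline of the rest of this article}
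Section~\ref{sect:basic} collects elementary facts and proves Propositions~\ref{prop:rho} and~\ref{prop:store}. Sections~\ref{sect:cross} and~\ref{sect:slope} prove Propositions~\ref{prop:cross} and~\ref{prop:slope}. The recursion over speeds, which gives Theorem~\ref{thm:main}*, is in Section~\ref{sect:main}. Theorem~\ref{thm:plane} is proved in Appendix~\ref{sect:plane}.

\section{Basic Tools}\label{sect:basic}

\begin{lemma}\label{lem:u}
The function $u$ vanishes on the aggregate, and is right-continuous and non-increasing in $t$. If $x\notin\Omega(t)$, then
\begin{equation}\label{eq:heat}
\Delta u(t,x)\le0,\qquad u(s,x)-u(t,x)=-\int_s^t\Delta u(s',x)\,ds'\quad\text{for }s\le t .
\end{equation}
In particular, $u(t,y)\le2d\,u(t,x)$ for every neighbor $y$ of a vacant site $x$.
\end{lemma}

\begin{proof}
Since $\Omega$ increases, the event in \eqref{eq:u} shrinks as $t$ grows. For $x\notin\Omega(t)$, conditioning on the first jump of $W$ gives
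\[
u(t,x)=e^{-2dt}+\int_0^te^{-2ds}\sum_{y\sim x}u(t-s,y)\,ds .
\]
This is the integrated heat equation, and it yields the identity in \eqref{eq:heat} and right-continuity. Using $1\ge u(t-s,y)\ge u(t,y)$ on the right side, we get $2d\,u(t,x)\ge\sum_{y\sim x}u(t,y)$.
\end{proof}

\begin{lemma}\label{lem:geom}
Every site $x\ne z$ has a neighbor $x'$ with $|x'-z|\le|x-z|-\frac1{2\sqrt d}$. If $R\ge4d$, any two sites $x,y$ of the open ball $\{|\cdot-z|<R\}$ are joined inside it by a lattice path of length at most $C_d(1+|x-y|)$, where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Move the coordinate with the largest $|x_i-z_i|$ one step toward $z$. This lowers $|x-z|^2$ by $2|x_i-z_i|-1\ge|x-z|/\sqrt d$, which gives the first claim. A bounded number of such steps takes $x$ and $y$ into the ball of radius $R-d$. Join the resulting sites by a shortest lattice path that stays within distance $\sqrt d$ of the segment between them.
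\end{proof}

We turn to controlled DLA in a cube $Q$ of side $r$. For $B\subset Q\cup\partial Q$, let $\Psi(B)$ be the supremum, over strategies started from $B$, of the expected number of further sites added in $Q$. Thus $\Psi(\emptyset)=m(r)$.

Let $G_B$ be the Green function of $W$ killed on leaving $Q\setminus B$. A walk started at $x'\in Q\setminus B$ attaches at $x$ with probability $G_B(x',x)n_B(x)$, so
\begin{equation}\label{eq:subprob}
\sum_xG_B(x',x)\,n_B(x)\le1 .
\end{equation}
Put $J_B(x):=1+\Psi(B\cup\{x\})-\Psi(B)\le r^d$ for $x\in Q\setminus B$. Making one move and then playing almost optimally is a strategy. Hence, for $y\in\partial Q\setminus B$,
\begin{equation}\label{eq:bellman}
\Psi(B\cup\{y\})\le\Psi(B),\qquad\sum_{x\in Q\setminus B}G_B(y^\circ,x)\,n_B(x)\,J_B(x)\le0 ,
\end{equation}
where $G_B(y^\circ,\cdot):=0$ if $y^\circ\in B$. In particular, $\#(B\cap Q)+\Psi(B)$ is a supermartingale along any sequence of moves.

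\begin{lemma}\label{lem:sub}
Let $Q'\subset Q$ be a cube of side $r'$. Under any strategy in $Q$, the final set satisfies
\[
\Ex\,\#(B\cap Q')\le m(r')\,\Pr(B\cap\partial Q'\ne\emptyset).
\]
\end{lemma}

\begin{proof}
The first site of $Q'\cup\partial Q'$ to be occupied lies in $\partial Q'$. From then on, split each walk into its visits to $Q'$. Each visit is a release for $Q'$, and each addition on $\partial Q'$ is a seeding for $Q'$. Apply optional stopping to the bounded supermartingale associated with $Q'$. It starts from a value at most $m(r')$, by the first inequality in \eqref{eq:bellman}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
(a) A cube of side $r$ contains $\lfloor r/r'\rfloor^d$ disjoint cubes of side $r'$, which leave at most $dr'r^{d-1}$ sites uncovered. By Lemma~\ref{lem:sub}, $\limsup_r r^{-d}m(r)\le(r')^{-d}m(r')$ for every $r'$.

(b) We show that a hole forms with positive probability, in the spirit of \cite{DJ}. Take $r=3$ and let $o$ be the center of $Q$. Consider a release with attachment probabilities $p(x)=G_B(y^\circ,x)n_B(x)$, and suppose $p(o)>0$. Then $o$ has both an occupied and a vacant neighbor. Since $d\ge2$, these can be chosen as $o+e$ and $o+e'$, respectively, with $e\perp e'$.

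If $o+e+e'\in B$, let $x:=o+e'$. Otherwise let $x:=o+e+e'$. In both cases $x$ is vacant, $n_B(x)\ge1$, and $x$ is joined to $o$ by at most two steps in $Q\setminus B$. As $G_B(y^\circ,\cdot)$ is superharmonic on $Q\setminus B$, we get $p(x)\ge(2d)^{-3}p(o)$.

With $q:=(1+(2d)^3)^{-1}$, it follows that $\ind_{\{o\notin B\}}\,q^{\#(Q\setminus B)}$ is a submartingale. Hence $o$ remains vacant with probability at least $q^{3^d}$, and $m(3)<3^d$.

(c) Let $\e$ and a large $r$ be as in the definition of leaving gaps. Put $k:=\lceil4/\e\rceil$ and $r':=\lfloor r/k\rfloor$. Place in $Q$ a grid of $k^d$ cubes of side $r'$, leaving at most $dkr^{d-1}$ sites uncovered. Any cube in $Q$ of side at least $\e r\ge4r'$ contains $Q'\cup\partial Q'$ for some grid cube $Q'$. Summing Lemma~\ref{lem:sub} over the grid gives
\[
m(r)\le(k^d-\e)\,m(r')+dkr^{d-1}.
\]
Divide by $r^d$ and let $r\to\infty$ along the given sequence. By (a), $\rho_*\le(1-\e k^{-d})\rho_*$, so $\rho_*=0$.
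\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:store}]
Let $B=B(t):=\Omega(t)\cap(Q\cup\partial Q)$ and $Z(t):=\#(B\cap Q)+\Psi(B)$. By \eqref{eq:bellman}, $Z(\sigma)\le m(r)$, and additions on $\partial Q$ do not increase $Z$. For $x\in Q\setminus B$, Green's formula reads
\[
u(t,x)=\sum_{y\in\partial Q\setminus B}u(t,y)\,G_B(y^\circ,x)+\sum_{x'\in Q\setminus B}\big(-\Delta u(t,x')\big)\,G_B(x',x).
\]
By \eqref{eq:rate}, the drift of $Z$ is at most $\rho\sum_{x\in Q\setminus B}n_B(x)u(t,x)J_B(x)$. Insert Green's formula. By \eqref{eq:bellman}, the first sum contributes at most $0$. Since $-\Delta u\ge0$ and $J_B\le r^d$, by \eqref{eq:subprob} the second contributes at most
\[
\rho r^d\sum_{x'\in Q\setminus\Omega(t)}\big(-\Delta u(t,x')\big).
\]
By \eqref{eq:heat}, the integral of this expression over $t\ge\sigma$ is at most $\rho r^d\sum_{x'\in Q}u(\sigma,x')$. Since $\#(\Omega(t)\cap Q)\le Z(t)$, the claim follows.
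\end{proof}

\section{The Crossing Estimate: Proof of Proposition~\ref{prop:cross}}\label{sect:cross}

Fix $\rho_*<\rho_1<\rho_2<\rho_3<\rho$ and $\theta\in(\rho_3/\rho,1)$. By Proposition~\ref{prop:rho}(a) we may fix $r\ge3$ with
\begin{equation}\label{eq:r}
m(r)+1\le\rho_1(r-2)^d .
\end{equation}
Let $S:=\{1,\ldots,r-2\}^d$ and $Q:=\{0,\ldots,r-1\}^d$, so that $Q$ contains all neighbors of $S$. Set $b:=dr$, so that $|y|<b$ on $Q$, and set $\beta:=(2d+1)^{3db}+\rho$. Choose the integer $\ell$, and then the integer $L>b\vee\rho_2^{-1}$, so large that
\begin{equation}\label{eq:ellL}
(L+\ell+2)\big(\beta+\rho_2(\ell+2)+1\big)\le\rho_3\ell L .
\end{equation}
Put $H:=L+\ell+b$. Small constants $\eta$, $\delta$ and $v_0$ will be chosen below, in this order, and $R_0:=\ell+1/\eta$.

Let $x_0(t)$ be a site of $\Omega(t)$ closest to $z$, chosen by a fixed rule. Let $x_1(t)$ be its neighbor given by Lemma~\ref{lem:geom}, which is vacant. Call the time $t$ \textbf{dilute} if $u(t,x_1(t))\le\delta$. In Steps 1--3 we assume that $\sigma$ is dilute and that $R:=D(\sigma)\ge1/\eta$, and we prove
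\begin{equation}\label{eq:dilute}
\rho\,\Ex\Big(\int_\sigma^\tau\alpha(t)\,dt\,\Big|\,\F_\sigma\Big)\le\rho_3\ell .
\end{equation}
All expectations are conditional on $\F_\sigma$. By monotone convergence we may replace $\tau$ with $\tau\wedge(\sigma+T)$ for a finite $T$. Write $x_0:=x_0(\sigma)$ and $\xi(x):=R-|x-z|$.

\medskip
\noindent\textbf{Step 1: a barrier.}
With $e:=(z-x_0)/R$, define
\[
\zeta(x):=e\cdot(x-x_0)-\eta|x-x_0|^2,\qquad U:=\{x\in\Z^d:b<\zeta(x)<H\}.
\]
The set $U$ lies within distance $1/\eta$ of $x_0$. We have $\zeta\le\xi$, because
\[
|x-z|\le\frac{|x-z|^2+R^2}{2R}=R-e\cdot(x-x_0)+\frac{|x-x_0|^2}{2R}.
\]
Further, $|\nabla\zeta|^2=1-4\eta\zeta$ and $\zeta(x\pm e_i)-\zeta(x)=\pm\partial_i\zeta(x)-\eta$. So for $x\in U$ and $\eta\le1$, these increments are at most $2$ in absolute value, and
\[
\Delta\zeta(x)=-2d\eta,\qquad\sum_{y\sim x}(\zeta(y)-\zeta(x))^2\ge2(1-4\eta H).
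\]

Let $\phi$ be the $C^1$ convex function with $\phi(b)=0$, $\phi'(b)=\beta$, and
\[
\phi''=\rho_2\ \text{ on }(-\infty,\ell+b+2),\qquad\phi''=1/L\ \text{ on }(\ell+b+2,\infty).
\]
On $[b,H+2]$ we have $\beta\le\phi'\le\beta+\rho_2(\ell+2)+1$. Together with \eqref{eq:ellL}, this gives
\begin{equation}\label{eq:phi}
\phi\le0\ \text{ on }[b-2,b],\qquad\phi(b+1)\ge\beta,\qquad\phi(H+2)\le\rho_3\ell L .
\end{equation}
By Taylor's formula, for $x\in U$ and $4\eta H\le1$,
\[
\Delta(\phi\circ\zeta)(x)\ge(1-4\eta H)\inf_{|s-\zeta(x)|<2}\phi''(s)-2d\eta\,\phi'(H).
\]
We can therefore fix $\eta\le(4H^2)^{-1}$ so small that
\begin{equation}\label{eq:barrier}
\Delta(\phi\circ\zeta)(x)\ge\rho_1\ind_{\{\zeta(x)\le\ell+b\}}\qquad\text{for all }x\in U .
\end{equation}
This choice does not depend on $e$, $x_0$ or $z$.

\medskip
\noindent\textbf{Step 2: the odometer.}
Define
\[
w(x):=\rho\,\Ex\int_\sigma^\tau u(t,x)\,dt,\qquad\bar w(x):=(r-2)^{-d}\sum_{y\in x+S}w(y).
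\]
By Lemma~\ref{lem:u}, at every site $y$,
\begin{equation}\label{eq:lap}
\Delta u(t,y)\le\ind_{\{y\in\Omega(t)\}}\sum_{x\sim y}u(t,x).
\end{equation}
By \eqref{eq:rate}, the quantity $\rho\,\Ex\int_\sigma^\tau n_{\Omega(t)}(x)u(t,x)\,dt$ is the probability that $x$ joins the aggregate during $(\sigma,\tau]$. Integrating \eqref{eq:lap} thus gives
\begin{equation}\label{eq:lapw}
\Delta w\le2d,\qquad\sum_{y\in x+S}\Delta w(y)\le\Ex\,\#\big(\Omega(\infty)\cap(x+Q)\big).
\end{equation}

We have $w\ge0$, and $w(x_0)=0$ because $x_0\in\Omega(\sigma)$. The first bound in \eqref{eq:lapw} gives $w(y')+1\le(2d+1)(w(y)+1)$ for neighbors $y,y'$. Hence $w(y)<(2d+1)^{\|y-x_0\|_1}$, and by the choice of $\beta$,
\begin{equation}\label{eq:near}
\bar w(x)<\beta\qquad\text{whenever }|x-x_0|\le2b .
\end{equation}

Now let $x\in U$. Since $\xi(x)\ge\zeta(x)>b$, the cube $x+Q$ lies in the open ball $\{\xi>0\}$, which is vacant at time $\sigma$. By Lemma~\ref{lem:geom}, each site of $x+Q$ is joined to $x_1(\sigma)$ inside this ball by a path of length at most $k_0:=C_d(2+b+1/\eta)$. By Lemma~\ref{lem:u} and diluteness, $u(\sigma,\cdot)\le(2d)^{k_0}\delta$ on $x+Q$. Fix $\delta:=(2d)^{-k_0}/(\rho r^{2d})$. Proposition~\ref{prop:store}, \eqref{eq:lapw} and \eqref{eq:r} then give $\Delta\bar w(x)\le\rho_1$.

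If moreover $\zeta(x)>\ell+b$, then $\xi>\ell$ on $x+S$. So $x+S$ is vacant at all times before $\tau$, and $\Delta\bar w(x)\le0$ by \eqref{eq:lap}. Comparing with \eqref{eq:barrier}, we find that
\begin{equation}\label{eq:super}
\bar w-\phi\circ\zeta\ \text{ is superharmonic on }U .
\end{equation}

\medskip
\noindent\textbf{Step 3: the maximum principle.}
Suppose that \eqref{eq:dilute} fails. A site $x\notin U$ adjacent to $U$ has $\zeta(x)\in[b-2,b]$ or $\zeta(x)\in[H,H+2]$. In the first case $\bar w(x)\ge0\ge\phi(\zeta(x))$. In the second, every $y\in x+S$ satisfies $|y-z|\le R-\ell-L\le D(t)-L$ for all $t<\tau$. By \eqref{eq:alpha} and \eqref{eq:phi},
\[
\bar w(x)\ge\rho L\,\Ex\int_\sigma^\tau\alpha(t)\,dt\ge\rho_3\ell L\ge\phi(\zeta(x)).
\]
By \eqref{eq:super}, it follows that $\bar w\ge\phi\circ\zeta$ on the finite set $U$.

Let $x_*$ be a site nearest to $x_0+(b+2+d)e$. Then $|x_*-x_0|\le2b$. Since $4\eta b^2\le1$, we have $b+1\le\zeta(x_*)\le2b<H$. So $x_*\in U$, and $\bar w(x_*)\ge\phi(b+1)\ge\beta$. This contradicts \eqref{eq:near}, and proves \eqref{eq:dilute}.

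\medskip
\noindent\textbf{Step 4: waiting for a dilute time.}
Now let $\sigma$ be any stopping time with $D(\sigma)\ge R_0$, and let $\sigma'$ be the first dilute time in $[\sigma,\infty)$. During $[\sigma,\sigma'\wedge\tau)$, the site $x_1(t)$ joins the aggregate at rate at least $\rho\delta$. Each such event lowers $D$ by at least $\frac1{2\sqrt d}$, so at most $2\sqrt d\,\ell+1$ of them occur up to time $\tau$. Hence
\[
\Ex(\sigma'\wedge\tau-\sigma)\le T_0:=\frac{2\sqrt d\,\ell+1}{\rho\delta}.
\]
If $\sigma'<\tau$, then $D(\sigma')\ge1/\eta$, and the crossing that starts at $\sigma'$ ends no earlier than $\tau$. Applying \eqref{eq:dilute} at $\sigma'$, we bound the left side of \eqref{eq:cross} by $v_0T_0+\rho_3\ell/\rho$. This is at most $\theta\ell$ for small enough $v_0$. \qed

\section{The Slope of the Boundary Layer: Proof of Proposition~\ref{prop:slope}}\label{sect:slope}

Fix $t$. Write $R:=D(t)\ge v^{-2}$, $\xi(x):=R-|x-z|$ and $k:=\e/v$. Throughout, $v$ is small in terms of $d$, $L$ and $\e$. In particular $k+1\le R/2$.

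Let $f(x):=|x-z|$ for $|x-z|\ge R/2$, and $f(x):=R/4+|x-z|^2/R$ otherwise. Then $f\ge|\cdot-z|$ and $|\nabla f|\le1$, and $\nabla f$ is Lipschitz with constant $2/R$. So $f(x\pm e_i)-f(x)=\pm\partial_if(x)+O(1/R)$. For $|y|\le1$ we have $y^2\le2(\cosh y-1)\le y^2(1+y^2)$. Hence there is $C_0=C_0(d)>0$ such that, for $|a|\le1$,
\begin{equation}\label{eq:exp}
a^2|\nabla f|^2-\frac{C_0|a|}R\ \le\ e^{-af}\Delta e^{af}\ \le\ a^2(1+a^2)+\frac{C_0|a|}R .
\end{equation}

\medskip
\noindent\textbf{Step 1: the density at depth $k$.}
Take $a:=(1-\e)v$. The right side of \eqref{eq:exp} is then at most $av$, so $e^{a(f(W(s))-vs)}$ is a supermartingale. If $W(s)\in\Omega(t-s)$, the assumption on the lag gives
\[
f(W(s))\ge D(t-s)\ge R+vs-\e^2/v .
\]
A site $x$ with $\xi(x)\ge k$ has $f(x)\le R-k$. By the maximal inequality for nonnegative supermartingales,
\[
1-u(t,x)\le e^{-a(k-\e^2/v)}=e^{-\e(1-\e)^2}.
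\]
Therefore $u(t,x)\ge p:=\e(1-3\e)$ whenever $\xi(x)\ge k$. Note that $p\ge vL$.

\medskip
\noindent\textbf{Step 2: from depth $k$ to depth $L$.}
On the annulus $\{0<\xi<k\}$ the function $u(t,\cdot)$ is superharmonic, by Lemma~\ref{lem:u}. On the same set $e^{C_0\xi/R}$ is subharmonic, by \eqref{eq:exp} with $a=-C_0/R$. The inequality
\[
u(t,x)\ge p\,\frac{e^{C_0\xi(x)/R}-1}{e^{C_0(k+1)/R}-1}
\]
holds at the sites bordering the annulus, where $\xi\le0$ or $k\le\xi\le k+1$. So it holds in the annulus as well. For $L\le\xi(x)<k$ this gives
\[
u(t,x)\ge\frac{pL}{k+1}\,e^{-C_0(k+1)/R}\ge(1-4\e)vL .
\]
Together with Step 1, this shows that $\alpha(t)\ge(1-4\e)v$. \qed

\section{Proof of Theorem~\ref{thm:main}*}\label{sect:main}

Take the constants of Proposition~\ref{prop:cross}. Fix $\e\in(0,\frac16)$ so small that $\kappa:=(1-6\e)^{-1}$ satisfies $\kappa\theta<1$. Decreasing $v_0$ preserves \eqref{eq:cross}, so we may assume $v_0\le\bar v$. Write $\ta:=\alpha\wedge v_0$. It suffices to consider large $|z|$. Let
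\[
\tau_\star:=\inf\{t:D(t)\le(\log|z|)^4\},\qquad N:=\lceil|z|/\ell\rceil .
\]
We must show that $\tau_\star\le CN$ outside an event of probability at most $CN^{-2d}$.

\subsection{The probabilistic estimate}

Let $\tau_0:=0$, and define
\[
\tau_{n+1}:=\tau_\star\wedge\inf\{t:D(t)\le D(\tau_n)-\ell\},\qquad F_n:=\int_{\tau_n}^{\tau_{n+1}}\ta(t)\,dt .
\]
If $\tau_n=\infty$, we set $\tau_{n+1}=\infty$ and $F_n=0$. Note that $\tau_N=\tau_\star$.

By Proposition~\ref{prop:cross}, on $\{\tau_n\le s<\tau_{n+1}\}$ we have $\Ex(\int_s^{\tau_{n+1}}\ta\,|\,\F_s)\le\theta\ell$, and the same bound holds from $\tau_n$. Write $F_n^k$ as $k!$ times an integral over $k$ ordered times, and condition successively. This is Khas'minskii's argument, and it gives $\Ex(F_n^k|\F_{\tau_n})\le k!(\theta\ell)^k$. Hence
\begin{equation}\label{eq:mgf}
\Ex\big(e^{aF_n}\,\big|\,\F_{\tau_n}\big)\le(1-a\theta\ell)^{-1}\qquad\text{for }0\le a<(\theta\ell)^{-1}.
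\end{equation}

Define $X_0:=0$ and $X_{n+1}:=[X_n-\ell]_++\kappa F_n$, so that
\[
X_{n+1}=\max_{0\le i\le n}\big\{\kappa(F_i+\cdots+F_n)-(n-i)\ell\big\}\ge\kappa F_n .
\]
If $s\le t$, with $s\in[\tau_i,\tau_{i+1})$ and $t\in[\tau_n,\tau_{n+1})$, then $D(s)-D(t)\ge(n-i-1)\ell$. Therefore
\begin{equation}\label{eq:queue}
\kappa\int_s^t\ta-(D(s)-D(t))\le X_{n+1}+\ell\qquad\text{for }s\le t,\ t\in[\tau_n,\tau_{n+1}).
\end{equation}

\begin{lemma}\label{lem:queue}
There is $\gamma>0$, not depending on $z$, such that with probability at least $1-CN^{-2d}$,
\begin{equation}\label{eq:good}
\sum_{n=1}^Ne^{\gamma X_n}\le CN .
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa\theta<1$, there is $\gamma_0>0$ such that $\gamma_0\kappa\theta\ell\le\frac12$ and
\[
\lambda_\gamma:=e^{-\gamma\ell}(1-\gamma\kappa\theta\ell)^{-1}<1\qquad\text{for all }\gamma\in(0,\gamma_0].
\]
For such $\gamma$, \eqref{eq:mgf} gives
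\begin{equation}\label{eq:drift}
\Ex\big(e^{\gamma X_{n+1}}\,\big|\,\F_{\tau_n}\big)\le\lambda_\gamma e^{\gamma X_n}+2 .
\end{equation}
In particular $\Ex\,e^{\gamma_0X_n}\le C$ for all $n$. Take $\gamma:=\gamma_0/(4d)$. The martingale differences
\[
M_n:=e^{\gamma X_{n+1}}-\Ex\big(e^{\gamma X_{n+1}}\,\big|\,\F_{\tau_n}\big)
\]
are then bounded in $L^{4d}$. By the Burkholder and Minkowski inequalities, $\Ex|\sum_{n<N}M_n|^{4d}\le CN^{2d}$. So $\sum_{n<N}M_n\le N$ outside an event of probability at most $CN^{-2d}$. In that case, summing \eqref{eq:drift} over $n<N$ gives $(1-\lambda_\gamma)\sum_{n=1}^Ne^{\gamma X_n}\le3N+1$.
\end{proof}

\subsection{The recursion over speeds}

We assume \eqref{eq:good}, and the rest of the argument is deterministic. Note that \eqref{eq:good} implies $X_n\le C\log|z|$ for all $n\le N$.

Let $v_j:=(1-\e)^jv_0$, and let $J$ be the first index with $1/v_J\ge(\log|z|)^{3/2}$. For large $|z|$ we have
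\begin{equation}\label{eq:J}
v_J^{-2}\le(\log|z|)^4,\qquad\max_{n\le N}X_n+\ell<\e^2/v_J .
\end{equation}
For $0\le j\le J$, define the set of times at which the lag behind speed $v_j$ is large,
\[
\Bad_j:=\big\{t\in[0,\tau_\star):K_{v_j}(t)>\e^2/v_j\big\},
\]
and write $|\Bad_j|$ for its Lebesgue measure. By Proposition~\ref{prop:slope} and \eqref{eq:J},
\begin{equation}\label{eq:offbad}
\ta(t)\ge(1-4\e)v_j\qquad\text{for }t\in[0,\tau_\star)\setminus\Bad_j .
\end{equation}

\medskip
\noindent\textbf{Step 1: the slowest speed.}
We claim that $\Bad_J=\emptyset$. Otherwise let $t:=\inf\Bad_J$. By \eqref{eq:offbad}, $v_J\le\kappa\ta$ on $[0,t)$. So \eqref{eq:queue} and \eqref{eq:J} give $K_{v_J}(t)<\e^2/v_J$. Since $D$ is non-increasing, $K_{v_J}(t+s)\le K_{v_J}(t)+v_Js$ for $s\ge0$. Hence $\Bad_J$ misses $[t,t+s]$ for some $s>0$, a contradiction.

It follows from \eqref{eq:offbad} that $\tau_\star\le\kappa v_J^{-1}\sum_{n<N}F_n<\infty$.

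\medskip
\noindent\textbf{Step 2: from one speed to the next.}
Let $j<J$ and $t\in\Bad_j\setminus\Bad_{j+1}$, say $t\in[\tau_n,\tau_{n+1})$. There is $s<t$ with
\begin{equation}\label{eq:witness}
v_j(t-s)-(D(s)-D(t))>\e^2/v_j .
\end{equation}
We distinguish two cases.

In the first case, $|\Bad_{j+1}\cap[s,t]|>\e(t-s)$. By the Hardy--Littlewood maximal inequality, the times $t$ of this kind have measure at most $2\e^{-1}|\Bad_{j+1}|$.

In the second case, $|\Bad_{j+1}\cap[s,t]|\le\e(t-s)$. By \eqref{eq:offbad},
\[
\int_s^t\ta\ge(1-\e)(1-4\e)v_{j+1}(t-s)\ge\kappa^{-1}v_j(t-s).
\]
Then \eqref{eq:queue} and \eqref{eq:witness} force $X_{n+1}+\ell>\e^2/v_j$. Moreover $\ta\ge v_j/\kappa$ off $\Bad_{j+1}$, so the set $[\tau_n,\tau_{n+1})\setminus\Bad_{j+1}$ has measure at most $\kappa F_n/v_j\le X_{n+1}/v_j$.

Adding the two cases and the measure of $\Bad_{j+1}$ itself, we obtain
\[
|\Bad_j|\le\frac3\e\,|\Bad_{j+1}|+\frac1{v_j}\sum_{n=1}^NX_n\ind_{\{X_n+\ell>\e^2/v_j\}} .
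\]
Each summand is at most $Ce^{\gamma X_n}e^{-\gamma\e^2/(2v_j)}$. By \eqref{eq:good},
\begin{equation}\label{eq:rec}
|\Bad_j|\le\frac3\e\,|\Bad_{j+1}|+CN\,v_j^{-1}e^{-\gamma\e^2/(2v_j)} .
\end{equation}

\medskip
\noindent\textbf{Step 3: summation.}
Iterate \eqref{eq:rec}, starting from $|\Bad_J|=0$. Since $1/v_j$ grows geometrically,
\[
|\Bad_0|\le CN\sum_{j\ge0}(3/\e)^j\,v_j^{-1}e^{-\gamma\e^2/(2v_j)}\le CN .
\]
By \eqref{eq:offbad}, the rest of $[0,\tau_\star)$ has measure at most
\[
\frac{\kappa}{v_0}\sum_{n<N}F_n\le\frac1{v_0}\sum_{n=1}^NX_n\le CN .
\]
Thus $\tau_\star\le CN$ whenever \eqref{eq:good} holds. With Lemma~\ref{lem:queue}, this proves \eqref{eq:main}. \qed

\appendix
\section{Proof of Theorem~\ref{thm:plane}}\label{sect:plane}

We take the half-plane $\{x_2\ge M\}$ as the target. That is, we replace $|x-z|$ with $M-x_2$ and $|z|$ with $M$. Then $D(t)=M-\max\{x_2:x\in\Omega(t)\}$, and $L\alpha(t)$ is the infimum of $u(t,\cdot)$ over the sites at least $L$ rows above the aggregate.

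The proof of Proposition~\ref{prop:slope} applies with $f(x):=M-x_2$. Indeed \eqref{eq:exp} holds for this linear function, and the annulus becomes a strip, where the maximum principle is valid for bounded functions. Section~\ref{sect:main} uses only Propositions~\ref{prop:cross} and~\ref{prop:slope} and the monotonicity of $D$. So, once \eqref{eq:cross} is known in this setting, we get
\[
\Pr\big(D(C_1M)>(\log M)^4\big)\le C_1M^{-4},
\]
and the Borel--Cantelli lemma gives the theorem. We now prove \eqref{eq:cross} with $\ell=1$ and $L=200$.

Translate so that the top row of $\Omega(\sigma)$ is $\{x_2=0\}$. For $t\in[\sigma,\tau)$, let $A(t)$ be the set of sites of the aggregate in this row. Put $\rho':=\rho L/(L+1)$.

A walk started in row $1$ reaches row $L$ before row $0$ with probability $1/L$. Since $u(t,\cdot)$ is superharmonic above row $0$, it is at least $\alpha(t)$ on row $1$. Hence, when $\#A(t)\ge2$, the aggregate enters row $1$ at rate at least $2\rho'\alpha(t)$.

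Suppose next that $A(t)$ is a single site, which we take to be the origin. Let $\mathsf a$ be the potential kernel of the planar simple random walk, and set
\[
\psi(x):=x_2+1-\frac{\mathsf a(x+2e_2)-\mathsf a(x)}{\mathsf a(2e_2)} .
\]
The fraction is the Green function of $\{x_2\ge0\}$ with pole at the origin, normalized to equal $1$ there. So $\psi$ is harmonic on $\{x_2\ge0\}\setminus\{0\}$, vanishes at the origin and on row $-1$, and is at most $L+1$ on row $L$. By the maximum principle,
\[
u(t,x)\ge\tfrac{L}{L+1}\,\alpha(t)\,\psi(x)\qquad\text{for }0\le x_2\le L .
\]
From \cite[Section~15]{Spi},
\[
\mathsf a(1,0)=1,\qquad\mathsf a(2,0)=4-\tfrac8\pi,\qquad\mathsf a(2,1)=\tfrac8\pi-1,\qquad\mathsf a(3,0)=17-\tfrac{48}\pi .
\]
Therefore
\[
\psi(e_2)=2-\frac{16-48/\pi}{4-8/\pi}>1.5,\qquad\psi(\pm e_1)=1-\frac{8/\pi-2}{4-8/\pi}>0.62 .
\]
By \eqref{eq:rate}, the aggregate then enters row $1$ at rate at least $1.5\rho'\alpha(t)$, and $A(t)$ gains a second site at rate at least $1.24\rho'\alpha(t)$.

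For $t\in[\sigma,\tau)$, let $V(t):=0.595$ if $\#A(t)=1$ and $V(t):=0.5$ if $\#A(t)\ge2$. Let $V(t):=0$ for $t\ge\tau$. This process only jumps down. Since
\[
1.5\cdot0.595+1.24\cdot0.095>1\qquad\text{and}\qquad2\cdot0.5=1,
\]
its drift before $\tau$ is at most $-\rho'\alpha(t)$. Hence
\[
\Ex\Big(\int_\sigma^\tau\alpha(t)\,dt\,\Big|\,\F_\sigma\Big)\le\frac{0.595}{\rho'}=:\theta .
\]
For $\rho\ge\frac35$ we have $\rho'>0.597$, so $\theta<1$. \qed

\end{document}
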